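\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The Strong Hall Conjecture for Random Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random triangle, Hall's conjecture, largest angle, convex body, spherical harmonics}
\subjclass[2020]{52A22; 52A40, 60D05, 49Q10}

\begin{abstract}
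Let $F_K$ be the distribution function of the largest angle of a triangle whose
vertices are independent uniform points of a convex body $K\subset\R^d$. The strong
Hall conjecture, posed by Khan, asserts that the ball $B$ is extremal at every
threshold $\phi$, i.e.
\begin{align*}
	F_K(\phi)\leq F_B(\phi).
\end{align*}
We disprove it for $2\leq d\leq5$. In the plane, the disc is not even a local
maximiser for $\frac\pi3<\phi\leq\frac{2\pi}5$, and the square is a counterexample
for $\phi$ close to $\frac\pi3$. On the other hand, we prove the conjectured
inequality, with its equality case and a stability estimate, in every dimension for
all $\phi$ sufficiently close to $\pi$.

In particular, for $2\leq d\leq5$ no convex body is extremal at all thresholds.
\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha(x,y,z)\in[\frac\pi3,\pi]$ be the largest angle of the triangle with
pairwise distinct vertices $x,y,z\in\R^d$, where $d\geq2$. For a convex body
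$K\subset\R^d$, that is, a compact convex set of positive volume $\abs K$, put
\begin{align*}
	F_K(\phi)\vcentcolon=\frac1{\abs K^3}\iiint_{K^3}
	\one\{\alpha(x,y,z)\leq\phi\}\,\dd x\,\dd y\,\dd z .
\end{align*}
This \emph{distribution function of the largest angle} does not change when a
similarity is applied to $K$. We write $B$ for the closed unit ball.

In geometric probability, the classical quantity is $F_K(\frac\pi2)$, the
probability of an acute triangle. Its value $\frac4{\pi^2}-\frac18$ for the disc goes
back to Woolhouse; see \cite{Khan} for the history. It was computed for rectangles by
Langford \cite{Langford}, for balls by Hall \cite{Hall}, and for the cube by Beck
\cite{Beck}. The corresponding extremal problem over arbitrary distributions is
studied in \cite{BellecFritz,DrivasRetakh}.

In the statistics of shape, the behaviour of $F_K$ near $\pi$ governs tests for
alignments of points. It was studied by Broadbent \cite{Broadbent}, Kendall and
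Kendall \cite{KendallKendall} and Small \cite{Small}. Kendall \cite{Kendall}
determined the full shape distribution of a random triangle in the disc.

Hall \cite{Hall} conjectured in 1982 that the ball maximises $F_K(\frac\pi2)$ among
convex bodies. Khan \cite{Khan} proved that the disc is a local maximiser in the
Hausdorff metric and that the ball in $\R^3$ is a weak local maximiser. He also
bounded the isoperimetric ratio of a planar maximiser. In the same paper
\cite[Section~1.5]{Khan} he proposed the \emph{strong Hall conjecture}: for every
convex body $K\subset\R^d$ and every $\phi$,
\begin{align}\label{strongHall}
	F_K(\phi)\leq F_B(\phi).
\end{align}
He noted that \eqref{strongHall} fails near $\frac\pi3$ for non-convex sets, and he
checked the sign of the second variation at the disc numerically for
$\frac\pi2\leq\phi<\pi$.

Our first result disproves the strong Hall conjecture.

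\begin{theorem}[Failure of the strong Hall conjecture]\label{failureTheorem}
Let $2\leq d\leq5$. There are $\phi_0>\frac\pi3$ and smooth origin-symmetric convex
bodies $K\subset\R^d$, arbitrarily close to $B$, such that
\begin{align*}
	F_B(\phi)<F_K(\phi)\qquad\text{for all }\phi\in(\tfrac\pi3,\phi_0].
\end{align*}
For $d=2$ one can take $\phi_0=\frac{2\pi}5$. The same inequality holds for the
square when $\phi>\frac\pi3$ is sufficiently close to $\frac\pi3$.
\end{theorem}

At the other end of the range of angles, the conjecture is true in every dimension.
To measure the deficit, let $\A(K)$ be the minimum of $\abs{K\triangle B'}/\abs K$
over all balls $B'$ with $\abs{B'}=\abs K$.

\begin{theorem}[The ball is the unique maximiser for large angles]\label{largeTheorem}
For every $d\geq2$ there are $\phi_1<\pi$ and $\kappa>0$ such that
\begin{align}\label{stability}
	\bigl(1+\kappa\A(K)^2\bigr)\bigl(1-F_B(\phi)\bigr)\leq1-F_K(\phi)
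\end{align}
for all convex bodies $K\subset\R^d$ and all $\phi\in[\phi_1,\pi)$. In particular,
\eqref{strongHall} holds for these $\phi$, with equality iff $K$ is a ball.
\end{theorem}

Hence the conjecture cannot be repaired by replacing the ball with another body.

\begin{corollary}[There is no universal maximiser]\label{noMaximiser}
Let $2\leq d\leq5$. No convex body $K_*\subset\R^d$ satisfies $F_K\leq F_{K_*}$ for
all convex bodies $K\subset\R^d$.
\end{corollary}

Hall's original conjecture, the single case $\phi=\frac\pi2$, is not decided here. Nor
do we decide whether \eqref{strongHall} fails for some $d\geq6$. The threshold
$\phi_1$ comes from a compactness argument and is not explicit.

Both theorems rest on one expansion. Fix two vertices $\xi,\xi'$ on the unit sphere
and integrate over the third. This turns a symmetric three-point kernel into a
two-point kernel $k(\xi\cdot\xi')$, which acts on spherical harmonics of degree $j$ by
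a factor $\lambda_j$. By translation invariance, the radial derivative of the first
variation is the pairing of $k$ with the position vector, which is given by
$\lambda_1$. A perturbation of the ball in degree $j$ therefore changes the triple
integral, to second order, by a positive multiple of
\begin{align*}
	\lambda_j-\lambda_1 .
\end{align*}
For the acute probability in dimensions two and three, this reduction, including the
use of translations, is due to Khan \cite{Khan}. Similar expansions are standard in
stability theory \cite{Fuglede,Christ,FrankLieb}. We prove a version that remains
valid as $\phi\to\frac\pi3$ or $\phi\to\pi$ and the normalised kernels become singular.

For nearly equilateral triangles, we compute the limiting kernel and find
$\lambda_4>\lambda_1$ if $d\leq5$. A perturbation of degree four thus produces more of
these triangles. For nearly collinear triangles, the limiting kernel is
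$\abs{\xi-\xi'}^d$, and $\lambda_j>\lambda_1$ for all $j\geq2$. Every perturbation then
produces more of these triangles. Bodies far from the ball are excluded by the
rearrangement inequality for $\iint_{K^2}\abs{x-y}^d\,\dd x\,\dd y$.

\section{Triangle kernels and a pairing identity}\label{sectionKernels}

We first reduce the first variation of a triple integral to a two-point kernel.

A \emph{triangle kernel} is a bounded Borel function $h\geq0$ of three pairwise
distinct points of $\R^d$ which is invariant under permutations and under
similarities. For a bounded Borel set $A$ and $x\neq y$, let
\begin{align*}
	N_h(A)\vcentcolon=\iiint_{A^3}h(x,y,z)\,\dd x\,\dd y\,\dd z,\qquad
	h_A(x,y)\vcentcolon=\int_Ah(x,y,z)\,\dd z .
\end{align*}
If $T$ is a similarity with $T0=x$ and $Te_1=y$, then
$h_A(x,y)=\abs{x-y}^d\,h_{T^{-1}A}(0,e_1)$. Hence $h_{rB}(x,y)$ is continuous in
$(r,x,y)$ for $r>0$ and $x\neq y$. We denote the unit sphere by $\sphere$ and its
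surface measure by $\sigma$.

\begin{lemma}[Pairing identity]\label{pairingLemma}
Let $h$ be a triangle kernel. The function $V(x)\vcentcolon=\int_Bh_B(x,y)\,\dd y$ is
radial and of class $C^1$, and
\begin{align}\label{pairing}
	\nabla V(x)=-2\int_\sphere h_B(x,\xi')\,\xi'\,\dd\sigma(\xi').
\end{align}
\end{lemma}
\begin{proof}
Rotation invariance shows that $V$ is radial. By translation invariance, $V(x+v)$ is
the integral of $h(x,\cdot,\cdot)$ over $(B-v)^2$. The function
$\chi_v=\one_{B-v}-\one_B$ has $L^1$ norm $O(\abs v)$, and $h$ is bounded and
symmetric. Therefore
\begin{align*}
	V(x+v)-V(x)=2\int\chi_v(y)\,h_B(x,y)\,\dd y+O(\abs v^2).
\end{align*}
The radial function of $B-v$ is $1-v\cdot\xi'+O(\abs v^2)$, and $h_B(x,\cdot)$ is
bounded and continuous away from $x$. Polar coordinates and dominated convergence give
\eqref{pairing}. The right-hand side of \eqref{pairing} is continuous in $x$, again by
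dominated convergence.
\end{proof}

To compute $h_A(x,y)$, we describe the third vertex $z$ by the angles $a$ at $x$ and
$b$ at $y$, together with the unit vector $\omega\perp y-x$ that points from the line
$xy$ towards $z$. Let $s=\abs{x-y}$, and let $c=\pi-a-b$ be the angle at $z$. By the
law of sines, $\abs{z-x}=s\sin b/\sin c$, and $z$ has distance $s\sin a\sin b/\sin c$
from the line $xy$. It follows that
\begin{align}\label{coordinates}
	\dd z=s^d\,\frac{(\sin a\sin b)^{d-1}}{\sin^{d+1}c}\,\dd a\,\dd b\,\dd\HM^{d-2}(\omega).
\end{align}

\section{Expansion near the ball}\label{sectionExpansion}

In this section the kernel and the body are allowed to vary simultaneously.

We say that a sequence $(h^n)$ of triangle kernels has the \emph{boundary limit} $k$,
a bounded Borel function on $[-1,1]$, if the following two conditions hold.
\begin{itemize}
\item[(a)] The numbers $h^n_{2B}(x,y)$ are bounded uniformly in $n$ and in distinct
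$x,y\in2B$.
\item[(b)] For all but finitely many $t\in[-1,1]$, we have
$h^n_{r_nB}(x_n,y_n)\to k(t)$ whenever $r_n\to1$, $x_n\to\xi\in\sphere$,
$y_n\to\xi'\in\sphere$ and $\xi\cdot\xi'=t$.
\end{itemize}
Let $P_j$ be the Gegenbauer polynomial of degree $j$ in dimension $d$, normalised by
$P_j(1)=1$. In particular,
\begin{align}\label{P4}
	P_1(t)=t,\qquad P_4(t)=\frac{(d+2)(d+4)t^4-6(d+2)t^2+3}{d^2-1}.
\end{align}
By the Funk--Hecke formula \cite[Chapter~3]{Groemer}, the integral operator with
kernel $k(\xi\cdot\xi')$ multiplies spherical harmonics of degree $j$ by
\begin{align}\label{eigenvalues}
	\lambda_j\vcentcolon=\HM^{d-2}(\sphere^{d-2})
	\int_{-1}^1k(t)P_j(t)(1-t^2)^{\frac{d-3}2}\,\dd t .
\end{align}
We write $\Pi_j$ for the orthogonal projection onto these harmonics and $\norm\cdot$
for the norm of $L^2(\sigma)$.

\begin{proposition}[Second-order expansion]\label{expansionProposition}
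Let $(h^n)$ have the boundary limit $k$. Let $K_n$ be convex bodies with
$\abs{K_n}=\abs B$ that converge to $B$ in the Hausdorff metric. Denote their radial
functions by $\rho_n$ and put $w_n=(\rho_n^d-1)/d$. Then
\begin{align}\label{expansion}
	N_{h^n}(K_n)-N_{h^n}(B)
	=3\sum_{j\geq2}(\lambda_j-\lambda_1)\norm{\Pi_jw_n}^2+o\bigl(\norm{w_n}^2\bigr).
\end{align}
\end{proposition}
\begin{proof}
By convexity, $\epsilon_n\vcentcolon=\max\abs{\rho_n-1}\to0$. Put
$\eta_n=\one_{K_n}-\one_B$, and let $V_n$ be the function of Lemma \ref{pairingLemma}
for $h^n$. Expanding the triple integral and using the symmetry of $h^n$, we obtain
\begin{align}\label{exactExpansion}
	N_{h^n}(K_n)-N_{h^n}(B)
	=3\int\eta_nV_n\,\dd x
	+\iint\eta_n(x)\eta_n(y)\bigl(2h^n_B+h^n_{K_n}\bigr)(x,y)\,\dd x\,\dd y .
\end{align}
With $r(u)=(1+du)^{1/d}$, polar coordinates give
\begin{align}\label{polar}
	\int\eta_nf\,\dd x=\int_\sphere\int_0^{w_n(\xi)}f\bigl(r(u)\xi\bigr)\,\dd u\,\dd\sigma(\xi)
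\end{align}
for locally bounded Borel functions $f$. In particular,
$\int_\sphere w_n\,\dd\sigma=0$.

\medskip
\emph{Step 1: Uniform control of the kernels.}
For $\xi\cdot\xi'=t<1$, define
\begin{align*}
	e_n(t)\vcentcolon=\max\bigl\{\abs{h^n_{r''B}(r\xi,r'\xi')-k(t)}:
	r,r',r''\in[1-\epsilon_n,1+\epsilon_n]\bigr\}.
\end{align*}
This depends only on $t$, by rotation invariance. Conditions (a) and (b) show that the
$e_n$ are uniformly bounded for large $n$ and tend to zero almost everywhere. Hence
\begin{align*}
	\theta_n\vcentcolon=\int_\sphere e_n(\xi\cdot\xi')\,\dd\sigma(\xi')\longrightarrow0 .
\end{align*}
Since $h^n\geq0$ and $(1-\epsilon_n)B\subset K_n\subset(1+\epsilon_n)B$, the number
$e_n(t)$ also bounds $\abs{h^n_{K_n}(r\xi,r'\xi')-k(t)}$ for the same $r$ and $r'$.

\medskip
\emph{Step 2: The double integral.}
By \eqref{polar}, the double integral in \eqref{exactExpansion} differs from
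\begin{align*}
	3\iint_{\sphere^2}w_n(\xi)w_n(\xi')k(\xi\cdot\xi')\,\dd\sigma\,\dd\sigma
	=3\sum_{j\geq1}\lambda_j\norm{\Pi_jw_n}^2
\end{align*}
by at most
\begin{align*}
	3\iint_{\sphere^2}\abs{w_n(\xi)}\,\abs{w_n(\xi')}\,e_n(\xi\cdot\xi')\,\dd\sigma\,\dd\sigma
	\leq3\theta_n\norm{w_n}^2 .
\end{align*}

\medskip
\emph{Step 3: The single integral.}
For $\abs{r-1}\leq\epsilon_n$, the pairing identity yields
\begin{align*}
	\Bigl\lvert\frac{\dd}{\dd r}V_n(r\xi)+2\lambda_1\Bigr\rvert\leq2\theta_n .
\end{align*}
As $r'(u)=1+O(\epsilon_n)$ in this range, we get
$V_n(r(u)\xi)=V_n(e_1)-2\lambda_1u+o(1)\abs u$, uniformly in $u$ and $\xi$. The
constant term drops out of \eqref{polar}, because $w_n$ has mean zero. Thus
\begin{align*}
	\int\eta_nV_n\,\dd x=-\lambda_1\norm{w_n}^2+o\bigl(\norm{w_n}^2\bigr).
\end{align*}
Inserting Steps 2 and 3 into \eqref{exactExpansion} proves \eqref{expansion}.
\end{proof}

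\section{Nearly equilateral triangles}\label{sectionEquilateral}

We determine the boundary limit as $\phi\downarrow\frac\pi3$ and compare its first and
fourth eigenvalues.

For $0<\delta\leq\frac\pi{15}$, consider the kernel
\begin{align}\label{equilateralKernel}
	h=\delta^{-2}\,\one\{\alpha\leq\tfrac\pi3+\delta\}.
\end{align}
The conditions $a,b,c\leq\frac\pi3+\delta$ define a triangle of area $\frac92\delta^2$
in the $(a,b)$-plane, which shrinks to the point $(\frac\pi3,\frac\pi3)$. By
\eqref{coordinates}, $h_A(x,y)$ is bounded by a constant multiple of $s^d$, uniformly
in $\delta$ and $A$. Moreover, for a convex body $A$,
\begin{align}\label{apexLimit}
	h_A(x,y)\xrightarrow[\delta\downarrow0]{}
	\frac92\Bigl(\frac{\sqrt3}2\Bigr)^{d-3}s^d\,
	\HM^{d-2}\Bigl\{\omega:\frac{x+y}2+\frac{\sqrt3}2s\,\omega\in A\Bigr\},
\end{align}
provided that the apex $\frac{x+y}2+\frac{\sqrt3}2s\omega$ lies on $\partial A$ only
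for a null set of $\omega$.

\begin{lemma}[The equilateral boundary limit]\label{equilateralLemma}
Along any sequence $\delta_n\downarrow0$, the kernels \eqref{equilateralKernel} have a
boundary limit. It is a positive multiple of
\begin{align}\label{equilateralLimit}
	(1-t)^{\frac d2}\,\HM^{d-2}\bigl\{\omega\in\sphere^{d-2}:\omega_1>\tau(t)\bigr\},
	\qquad\tau(t)\vcentcolon=\sqrt{\frac{1-t}{3(1+t)}},
\end{align}
and it vanishes for $t\leq-\frac12$.
\end{lemma}
\begin{proof}
Condition (a) has just been noted. Let $\xi,\xi'\in\sphere$ with
$t=\xi\cdot\xi'\in(-1,1)$ and $t\neq-\frac12$. Then $s^2=2(1-t)$, and the midpoint $p$
of $\xi$ and $\xi'$ is orthogonal to $\xi'-\xi$, with $\abs p^2=\frac{1+t}2$. With
$\omega_1=-\omega\cdot p/\abs p$, we find
\begin{align*}
	\Bigl\lvert p+\frac{\sqrt3}2s\,\omega\Bigr\rvert^2=2-t-\sqrt{3(1-t^2)}\,\omega_1 .
\end{align*}
The apex thus lies in the open ball if $\omega_1>\tau(t)$, and outside $B$ if
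$\omega_1<\tau(t)$. The remaining $\omega$ form a null set. Both strict conditions are
stable under small changes of the two vertices, the two angles and the radius. So
\eqref{coordinates} and dominated convergence give (b), with the limit in
\eqref{apexLimit}. Finally, $\tau(t)<1$ iff $t>-\frac12$.
\end{proof}

\begin{lemma}[The fourth eigenvalue]\label{fourthLemma}
For $2\leq d\leq5$, the function \eqref{equilateralLimit} satisfies
$\lambda_4>\lambda_1$.
\end{lemma}
\begin{proof}
For $d=2$, the substitution $t=\cos\psi$ shows that $\lambda_4-\lambda_1$ is a
positive multiple of
\begin{align*}
	\int_0^{\frac{2\pi}3}(1-\cos\psi)(\cos4\psi-\cos\psi)\,\dd\psi
	=\frac\pi3-\frac{9\sqrt3}{20}>0 .
\end{align*}
Now let $d\geq3$. For $t\in[-\frac12,1]$, the measure in \eqref{equilateralLimit} is a
positive multiple of
\begin{align*}
	\Omega(t)\vcentcolon=\int_{\tau(t)}^1(1-u^2)^{\frac{d-4}2}\,\dd u .
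\end{align*}
We have $\Omega(-\frac12)=0$ and, with
$\gamma\vcentcolon=3^{-1/2}(\frac23)^{(d-4)/2}$,
\begin{align*}
	\Omega'(t)=\gamma\,(1+2t)^{\frac{d-4}2}(1-t)^{-\frac12}(1+t)^{-\frac{d-1}2}.
\end{align*}
Introduce the moments
\begin{align*}
	M_j&\vcentcolon=\int_{-1/2}^1t^j(1-t)^{d-\frac32}(1+t)^{\frac{d-3}2}\,\Omega(t)\,\dd t,\\
	I_j&\vcentcolon=\gamma\int_{-1/2}^1t^j(1-t)^{d-1}(1+2t)^{\frac{d-4}2}\,\dd t,
\end{align*}
and put $m_j=M_j/M_0$. By \eqref{P4} and \eqref{eigenvalues}, $\lambda_0>0$ and
\begin{align}\label{lambdaMoments}
	\frac{\lambda_1}{\lambda_0}=m_1,\qquad
	\frac{\lambda_4}{\lambda_0}=\frac{(d+2)(d+4)m_4-6(d+2)m_2+3}{d^2-1}.
\end{align}

\medskip
\emph{Step 1: Recurrences.}
The functions
\begin{align*}
	t^j(1-t)^{d-\frac12}(1+t)^{\frac{d-1}2}\Omega(t)
	\qquad\text{and}\qquad
	t^j(1-t)^d(1+2t)^{\frac{d-2}2}
\end{align*}
vanish at $-\frac12$ and at $1$. Integrating their derivatives gives
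\begin{align*}
	dM_j+(3d-2+2j)M_{j+1}-2jM_{j-1}&=2I_j,\\
	(3d-2+2j)I_{j+1}&=(j-2)I_j+jI_{j-1}.
\end{align*}
With $q\vcentcolon=\frac{2I_0}{(3d-2)M_0}$, these relations become
\begin{equation}\label{momentSystem}
\begin{aligned}
	m_1&=q-\frac d{3d-2},&
	3d\,m_2&=2-d\,m_1-2q,\\
	(3d+2)m_3&=q+4m_1-d\,m_2,\qquad&
	(3d+4)m_4&=6m_2-d\,m_3-\frac{4q}{3d+2}.
\end{aligned}
\end{equation}

\medskip
\emph{Step 2: Initial values.}
The numbers $I_0$ are Beta integrals, equal to $\frac{3\sqrt6}5$,
$\frac{27\sqrt3}{64}$ and $\frac{72\sqrt6}{385}$ for $d=3,4,5$. To find $M_0$ for
$d=3$ and $d=5$, we integrate by parts and substitute $y=\sqrt{1+2t}$. For $d=4$ we use
$\Omega=1-\tau$. This yields
\begin{align*}
	d=3:\quad M_0&=\frac{\sqrt2}{10}\int_0^{\sqrt3}\frac{(3-y^2)^2}{1+y^2}\,\dd y
	=\frac{\sqrt2}{15}\bigl(8\pi-9\sqrt3\bigr),\\
	d=4:\quad M_0&=\int_0^{\frac{2\pi}3}(1-\cos\psi)^2\sin^2\psi\,\dd\psi-\frac{27\sqrt3}{64}
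	=\frac{5\pi}{12}-\frac{9\sqrt3}{16},\\
	d=5:\quad M_0&=\frac{\sqrt2}{1188}\int_0^{\sqrt3}
	\frac{y^2(3-y^2)^4(17+9y^2)}{(1+y^2)^2}\,\dd y
	=\frac{4\sqrt2}{10395}\bigl(560\pi-837\sqrt3\bigr).
\end{align*}

\medskip
\emph{Step 3: Comparison.}
Solving \eqref{momentSystem} and inserting the result into \eqref{lambdaMoments}, we
obtain the following values.
\begin{align*}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
	d&I_0/M_0&\lambda_1/\lambda_0=m_1&\lambda_4/\lambda_0\\\hline
	3&\frac{9\sqrt3}{8\pi-9\sqrt3}&0.0380\ldots&\frac{197}{2002}+\frac5{22}m_1=0.1070\ldots\\
	4&\frac{81\sqrt3}{80\pi-108\sqrt3}&0.0366\ldots&\frac2{35}+\frac17m_1=0.0623\ldots\\
	5&\frac{486\sqrt3}{560\pi-837\sqrt3}&0.0337\ldots&\frac{1913}{50388}+\frac{385}{3876}m_1=0.0413\ldots
\end{array}
\end{align*}
In each case $\lambda_4>\lambda_1$.
\end{proof}

The square can be compared with the disc directly, without the expansion.

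\begin{proposition}[The square]\label{squareProposition}
Let $d=2$. Then
\begin{align*}
	\lim_{\delta\downarrow0}\frac{F_B(\frac\pi3+\delta)}{6\sqrt3\,\delta^2}
	&=\frac1\pi-\frac{9\sqrt3}{8\pi^2}=0.1208\ldots,\\
	\lim_{\delta\downarrow0}\frac{F_{[0,1]^2}(\frac\pi3+\delta)}{6\sqrt3\,\delta^2}
	&=\frac{89}{10}-\frac{76\sqrt3}{15}=0.1242\ldots
\end{align*}
\end{proposition}
\begin{proof}
Identify $\R^2$ with $\mathbb C$ and put $z=x+e^{i\pi/3}(y-x)$. Interchanging $x$ and
$y$ interchanges the two apices in \eqref{apexLimit}. By dominated convergence, the
limit for a convex body $K$ therefore equals $Q(K)/\abs K^3$, where
\begin{align*}
	Q(K)\vcentcolon=\iint_{K^2}\abs{x-y}^2\,\one_K(z)\,\dd x\,\dd y .
\end{align*}

The measure $\abs{x-y}^2\,\dd x\,\dd y$ is invariant under cyclic permutations of
$x,y,z$. For the disc, we may thus assume that $x$ is the vertex farthest from the
origin and multiply by three. We use polar coordinates for $y$ about $x$, and let
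$\vartheta$ be the angle between $-x$ and the bisector of the triangle at $x$. The
condition $\abs y,\abs z\leq\abs x$ then reads
$\abs{x-y}\leq2\abs x\cos(\abs\vartheta+\frac\pi6)$. Hence
\begin{align*}
	Q(B)=3\int_B\abs x^4\,\dd x
	\int_{-\pi/3}^{\pi/3}4\cos^4\Bigl(\abs\vartheta+\frac\pi6\Bigr)\dd\vartheta
	=\pi\Bigl(\pi-\frac{9\sqrt3}8\Bigr).
\end{align*}

For the square, consider an equilateral triangle of side $s$ whose widths in the
coordinate directions are $sb_1$ and $sb_2$. The translations that place it in
$[0,1]^2$ have measure $(1-sb_1)_+(1-sb_2)_+$. By symmetry, its orientations split
into $24$ copies of the range $0\leq\vartheta\leq\frac\pi{12}$, on which
$b_1=\cos\vartheta\geq b_2=\cos(\frac\pi6-\vartheta)$. With $u=\tan\vartheta$, we get
\begin{align*}
	Q([0,1]^2)
	&=24\int_0^{\pi/12}\int_0^{1/b_1}s^3(1-sb_1)(1-sb_2)\,\dd s\,\dd\vartheta
	=24\int_0^{\pi/12}\Bigl(\frac1{20b_1^4}-\frac{b_2}{30b_1^5}\Bigr)\dd\vartheta\\
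	&=\frac25\int_0^{2-\sqrt3}(3-\sqrt3-u)(1+u^2)\,\dd u
	=\frac{89}{10}-\frac{76\sqrt3}{15}.\qedhere
\end{align*}
\end{proof}

\section{The planar range and proof of the first theorem}\label{sectionPlane}

In the plane, the inscribed angle theorem makes the eigenvalues explicit at a fixed
threshold.

\begin{lemma}[Instability of the disc]\label{planarLemma}
Let $d=2$ and $\phi_n\to\phi\in(\frac\pi3,\frac{2\pi}5]$. The kernels
$\one\{\alpha\leq\phi_n\}$ have a boundary limit with $\lambda_4>\lambda_1$.
\end{lemma}
\begin{proof}
Put $h=\one\{\alpha\leq\phi\}$. Condition (a) is clear. By dominated convergence, (b)
holds with $k(\xi\cdot\xi')=h_B(\xi,\xi')$.

\medskip
\emph{Step 1: A formula for $\lambda_4-\lambda_1$.}
Let $\xi\cdot\xi'=\cos\psi$ with $0<\psi<\pi$, and suppose that the angle $c$ at the
third vertex $z$ is acute. Then $z\in B$ iff $z$ lies on the same side of the chord as
the origin and $c\geq\frac\psi2$.

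The condition $\alpha\leq\phi$ means that $c_0\leq c\leq\phi$ and
$\abs{a-b}\leq\ell$, where
\begin{align*}
	c_0\vcentcolon=\pi-2\phi,\qquad\ell\vcentcolon=c-c_0 .
\end{align*}
Since $2\sin a\sin b=\cos(a-b)+\cos c$, the integral of $2\sin a\sin b$ over the
admissible $a$, for fixed $c$, equals
\begin{align*}
	W_\phi(c)\vcentcolon=\sin\ell+\ell\cos c .
\end{align*}
We set $W_\phi(c)=0$ for $c<c_0$. By \eqref{coordinates},
\begin{align*}
	k(\cos\psi)=(1-\cos\psi)\int_{c_0}^\phi\one\{\psi\leq2c\}\,\frac{W_\phi(c)}{\sin^3c}\,\dd c .
\end{align*}
Consequently,
\begin{align}\label{planarFormula}
	\lambda_4-\lambda_1=2\int_{\pi/5}^\phi\frac{W_\phi(c)}{\sin^3c}\,g(c)\,\dd c,
\end{align}
where
\begin{align*}
	g(c)&\vcentcolon=\int_0^{2c}(1-\cos\psi)(\cos4\psi-\cos\psi)\,\dd\psi\\
	&=c-\sin2c+\frac{\sin4c}4-\frac{\sin6c}6+\frac{\sin8c}4-\frac{\sin10c}{10}.
\end{align*}
The derivative $g'(c)=-8\sin^2c\,\sin3c\,\sin5c$ is positive on
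$(\frac\pi5,\frac\pi3)$ and negative on $(\frac\pi3,\frac{2\pi}5)$. Moreover,
$g(\frac\pi5)=-0.315\ldots$ and $g(\frac{2\pi}5)=0.125\ldots$ Hence there is
$c_*\in(\frac\pi5,\frac\pi3)$ such that $g<0$ on $[\frac\pi5,c_*)$ and $g>0$ on
$(c_*,\frac{2\pi}5]$. It therefore suffices to show that
\begin{align}\label{Jdefinition}
	J(\phi)\vcentcolon=\int_{\pi/5}^{\pi/3}\frac{W_\phi(c)}{\sin^3c}\,g(c)\,\dd c\geq0 .
\end{align}

\medskip
\emph{Step 2: Reduction to $\phi=\frac{2\pi}5$.}
For $c_0<c\leq\frac\pi3$ we have $0<\ell\leq\frac{2\pi}{15}$, so that
\begin{align*}
	\partial_cW_\phi=\cos\ell+\cos c-\ell\sin c>0 .
\end{align*}
Thus $\partial_\phi\log W_\phi=2(\cos\ell+\cos c)/W_\phi$ is decreasing in $c$.
Integrating in the threshold from $\phi$ to $\frac{2\pi}5$, we see that the
nonnegative ratio $R=W_\phi/W_{2\pi/5}$ is nondecreasing on $(\frac\pi5,\frac\pi3]$.
Hence $g\cdot(R-R(c_*))\geq0$ on this interval, and
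\begin{align*}
	J(\phi)\geq R(c_*)\,J(\tfrac{2\pi}5).
\end{align*}

\medskip
\emph{Step 3: The endpoint.}
Let $\phi=\frac{2\pi}5$, so that $c_0=\frac\pi5$. A primitive of $W_\phi/\sin^3c$ is
\begin{align*}
	U(c)=\frac{\sin c_0-\ell}{2\sin^2c}-\Bigl(\frac12+\cos c_0\Bigr)\cot c,
\end{align*}
and
\begin{align*}
	g'(c)U(c)=(\cos8c-\cos2c)\bigl(2(\sin c_0-\ell)-(1+2\cos c_0)\sin2c\bigr).
\end{align*}
Integration by parts shows that the integrand in \eqref{Jdefinition} has the primitive
\begin{align*}
	G(c)={}&g(c)U(c)-(\sin c_0-\ell)\Bigl(\frac{\sin8c}4-\sin2c\Bigr)
	+\frac{\cos8c}{32}-\frac{\cos2c}2\\
	&+(1+2\cos c_0)\Bigl(\frac{\cos4c}8+\frac{\cos6c}{12}-\frac{\cos10c}{20}\Bigr).
\end{align*}
Since $G(\frac\pi3)=0.2918\ldots$ and $G(\frac\pi5)=0.2819\ldots$, we have
$J(\frac{2\pi}5)>0$. This proves \eqref{Jdefinition}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failureTheorem}]
Fix a real spherical harmonic $Y\neq0$ of degree four. Let $K_\epsilon$ be the body
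with radial function $(1+d\epsilon Y)^{1/d}$. For small $\epsilon>0$ it is smooth,
origin-symmetric and $C^2$-close to $B$, and hence convex. Since $Y$ has mean zero,
$\abs{K_\epsilon}=\abs B$.

We claim that there are $\epsilon_0>0$ and $\phi_0>\frac\pi3$ with
$F_B(\phi)<F_{K_\epsilon}(\phi)$ whenever $0<\epsilon\leq\epsilon_0$ and
$\frac\pi3<\phi\leq\phi_0$. Otherwise there are $\epsilon_n\downarrow0$ and
$\phi_n\downarrow\frac\pi3$ such that
\begin{align}\label{contradiction}
	F_{K_{\epsilon_n}}(\phi_n)\leq F_B(\phi_n).
\end{align}
Let $h^n$ be the kernel \eqref{equilateralKernel} with $\delta=\phi_n-\frac\pi3$.
Proposition \ref{expansionProposition} and Lemmas \ref{equilateralLemma} and
\ref{fourthLemma} give
\begin{align*}
	N_{h^n}(K_{\epsilon_n})-N_{h^n}(B)
	=\bigl(3(\lambda_4-\lambda_1)+o(1)\bigr)\epsilon_n^2\norm Y^2>0
\end{align*}
for large $n$. This contradicts \eqref{contradiction}.

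If $d=2$ and the claim fails for $\phi_0=\frac{2\pi}5$, then \eqref{contradiction}
holds with $\epsilon_n\downarrow0$ and a convergent sequence
$\phi_n\in(\frac\pi3,\frac{2\pi}5]$. We have just excluded the limit $\frac\pi3$. Any
other limit is excluded in the same way by Lemma \ref{planarLemma}. The statement
about the square follows from Proposition \ref{squareProposition}.
\end{proof}

\section{Nearly collinear triangles and proof of the second theorem}\label{sectionCollinear}

We turn to $\phi=\pi-\beta$ with $0<\beta\leq\frac\pi4$. In this section $C\geq1$
stands for constants that depend only on $d$ and may differ from line to line.

The points $z$ at which the segment $[x,y]$ subtends an angle larger than $\pi-\beta$
form the lens
\begin{align*}
	\Lambda_\beta(x,y)\vcentcolon=\{z:a+b<\beta\}.
\end{align*}
It lies within distance $\abs{x-y}\tan\beta$ of the segment. By \eqref{coordinates},
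its volume is $v_\beta\abs{x-y}^d$, where
\begin{align*}
	C^{-1}\beta^{d-1}\leq v_\beta\leq C\beta^{d-1}.
\end{align*}
We use the kernel
\begin{align}\label{collinearKernel}
	h=v_\beta^{-1}\,\one\{\alpha>\pi-\beta\}.
\end{align}
At most one angle of a triangle is obtuse, and so
\begin{align}\label{lensFormula}
	N_h(K)=\frac{\abs K^3}{v_\beta}\bigl(1-F_K(\pi-\beta)\bigr)
	=\frac3{v_\beta}\iint_{K^2}\abs{\Lambda_\beta(x,y)\cap K}\,\dd x\,\dd y
	\leq3E(K),
\end{align}
where
\begin{align*}
	E(K)\vcentcolon=\iint_{K^2}\abs{x-y}^d\,\dd x\,\dd y .
\end{align*}
In the plane, the role of $E$ as the leading coefficient is familiar from the
alignment problem \cite{KendallKendall,Small}.

\begin{lemma}[The collinear boundary limit]\label{collinearLemma}
Along any sequence $\beta_n\downarrow0$, the kernels \eqref{collinearKernel} have the
boundary limit $k(t)=(2-2t)^{d/2}$. Its eigenvalues satisfy
\begin{align}\label{gap}
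	\inf_{j\geq2}(\lambda_j-\lambda_1)>0 .
\end{align}
\end{lemma}
\begin{proof}
Up to a null set, $\{z:\alpha(x,y,z)>\pi-\beta\}$ is the disjoint union of
$\Lambda_\beta(x,y)$ and two cones of half-angle $\beta$. The cones have apices $x$ and
$y$, and their axes continue the segment outwards. The part of any cone of half-angle
$\beta$ within distance $R$ of its apex has volume at most $Cv_\beta R^d$. This proves
(a).

Let $r_n,x_n,y_n$ be as in (b), with $\xi\neq\xi'$. For unit vectors $e$ in the cone at
$y_n$, the products $e\cdot y_n$ converge uniformly to $\frac12\abs{\xi-\xi'}>0$. If
$y_n+Re\in r_nB$, then $2R\,e\cdot y_n\leq r_n^2-\abs{y_n}^2\to0$. This cone therefore
meets $r_nB$ in volume $o(v_{\beta_n})$, and so does the cone at $x_n$.

Now fix $R>0$. The points of the lens within distance $R$ of $x_n$ or $y_n$ have
volume at most $Cv_{\beta_n}R^d$. The other points of the lens approach a compact
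subset of the open segment from $\xi$ to $\xi'$, and they lie in $r_nB$ for large $n$.
Since $R$ is arbitrary, $h^n_{r_nB}(x_n,y_n)\to\abs{\xi-\xi'}^d$. This proves (b).

Let $\widetilde P_j$ be the normalised Gegenbauer polynomials in dimension $d+2$. The
differential equation of $P_j$ and the identity
$(d-1)P_j'=j(j+d-2)\widetilde P_{j-1}$ give
\begin{align*}
	\frac{\dd}{\dd t}\Bigl((1-t^2)^{\frac{d-1}2}\widetilde P_{j-1}(t)\Bigr)
	=-(d-1)(1-t^2)^{\frac{d-3}2}P_j(t),\qquad j\geq1 .
\end{align*}
Integrating \eqref{eigenvalues} by parts, we obtain
\begin{align*}
	\lambda_j=\frac{\HM^{d-2}(\sphere^{d-2})}{d-1}
	\int_{-1}^1k'(t)\,(1-t^2)^{\frac{d-1}2}\,\widetilde P_{j-1}(t)\,\dd t .
\end{align*}
Here $k'<0$ on $(-1,1)$ and $\widetilde P_0=1$, while $\widetilde P_{j-1}<1$ almost
everywhere on $[-1,1]$ for $j\geq2$. Hence $\lambda_1<0$ and $\lambda_j>\lambda_1$ for
$j\geq2$. As the kernel is bounded, the operator is compact and $\lambda_j\to0$. This
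proves \eqref{gap}.
\end{proof}

We also need the strict form of Riesz's rearrangement inequality
\cite[Theorem~3.9]{LiebLoss}. If $f$ is positive, strictly decreasing and tends to
zero at infinity, then balls are the only maximisers of
$\iint_{K^2}f(\abs{x-y})\,\dd x\,\dd y$ among convex bodies of given volume. Choosing
$f(r)$ equal to a constant minus $r^d$ on a long initial interval, we obtain
\begin{align}\label{rearrangement}
	E(B)\leq E(K)\quad\text{if }\abs K=\abs B,\qquad
	\text{with equality iff $K$ is a ball.}
\end{align}

\begin{lemma}[Compactness]\label{compactnessLemma}
Let $h^n$ be the kernels \eqref{collinearKernel} for $\beta_n\downarrow0$. Let $K_n$ be
convex bodies with centroid $0$ and volume $\abs B$ such that
\begin{align*}
	\limsup_{n\to\infty}N_{h^n}(K_n)\leq3E(B).
\end{align*}
Then $K_n\to B$ in the Hausdorff metric.
\end{lemma}
\begin{proof}
\emph{Step 1: The diameters are bounded.}
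Let $K$ be a convex body of volume $\abs B$. By John's theorem \cite{Schneider}, after
a rigid motion,
\begin{align*}
	\prod_{i=1}^d[-b_i,b_i]\subset K\subset C\prod_{i=1}^d[-b_i,b_i],
	\qquad b_1\geq\dots\geq b_d .
\end{align*}
In particular, $C^{-1}\leq b_1\cdots b_d\leq C$. Consider the pairs $(x,y)$ with
\begin{align*}
	-x_1,\,y_1\in[\tfrac{b_1}2,b_1],\qquad
	\abs{x_i},\abs{y_i}\leq\tfrac{b_i}2\quad(i\geq2).
\end{align*}
They form a subset of $K^2$ of measure at least $C^{-1}$. For such a pair, let
$p\in[x,y]$ with $\abs{p_1}\leq\frac{b_1}4$, and let $z=p+v$, where
\begin{align*}
	v_1=0,\qquad
	\abs{v_i}\leq\min\Bigl\{\frac{b_i}2,\frac{\beta b_1}{16\sqrt d}\Bigr\}\quad(i\geq2).
\end{align*}
Then $z\in K$. Moreover, $\abs{p-x},\abs{p-y}\geq\frac{b_1}4$ and
$\abs v\leq\frac{\beta b_1}{16}$. The angles at $x$ and $y$ are thus at most
$\arcsin\frac\beta4<\frac\beta2$, and $z\in\Lambda_\beta(x,y)$. It follows that
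\begin{align*}
	C\abs{\Lambda_\beta(x,y)\cap K}
	\geq b_1\prod_{i=2}^d\min\{b_i,\beta b_1\}
	=b_1\cdots b_d\;\beta^{d-1}\prod_{i=2}^d\min\Bigl\{\frac1\beta,\frac{b_1}{b_i}\Bigr\}.
\end{align*}
Each minimum on the right is at least one, so \eqref{lensFormula} yields
\begin{align*}
	C\,N_h(K)\geq\min\Bigl\{\frac1\beta,\frac{b_1}{b_d}\Bigr\}.
\end{align*}
Since $\beta_n\to0$, the ratio $b_1/b_d$ stays bounded along the sequence $K_n$. Hence
so does the diameter.

\medskip
\emph{Step 2: Identification of the limit.}
By Blaschke's selection theorem, every subsequence has a further subsequence that
converges to a convex body $K$ with centroid $0$ and volume $\abs B$. If $x\neq y$ are
interior points of $K$, then a fixed neighbourhood of $[x,y]$ lies in $K_n$ for large
$n$. Hence so does $\Lambda_{\beta_n}(x,y)$. Fatou's lemma and \eqref{lensFormula} give
\begin{align*}
	3E(K)\leq\liminf N_{h^n}(K_n)\leq3E(B)
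\end{align*}
along this subsequence. By \eqref{rearrangement}, $K=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largeTheorem}]
Suppose that no $\phi_1$ and $\kappa$ satisfy \eqref{stability}. By
\eqref{lensFormula}, there are then $\beta_n\downarrow0$ and convex bodies $K_n$, which
we normalise to have centroid $0$ and volume $\abs B$, such that
\begin{align}\label{badSequence}
	N_{h^n}(K_n)-N_{h^n}(B)<\frac{\A(K_n)^2}n\,N_{h^n}(B)\leq\frac{3E(B)}n\,\A(K_n)^2 .
\end{align}
Since $\A\leq2$, Lemma \ref{compactnessLemma} shows that $K_n\to B$.

Let $\rho_n$ and $w_n$ be as in Proposition \ref{expansionProposition}. The centroid
condition reads $\int_\sphere\rho_n^{d+1}\xi\,\dd\sigma=0$, and
$\rho_n^{d+1}=1+(d+1)w_n+O(w_n^2)$. Therefore
\begin{align*}
	\Pi_0w_n=0,\qquad\norm{\Pi_1w_n}\leq C\norm{w_n}^2 .
\end{align*}
Proposition \ref{expansionProposition} and Lemma \ref{collinearLemma} now imply
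\begin{align*}
	\norm{w_n}^2\leq C\bigl(N_{h^n}(K_n)-N_{h^n}(B)\bigr)
\end{align*}
for large $n$. On the other hand,
\begin{align*}
	\abs B\,\A(K_n)\leq\abs{K_n\triangle B}=\int_\sphere\abs{w_n}\,\dd\sigma\leq C\norm{w_n}.
\end{align*}
For large $n$, these two estimates contradict \eqref{badSequence}. This proves
\eqref{stability}. The equality case follows because $F_B(\phi)<1$ for $\phi<\pi$, and
because $\A(K)=0$ only for balls.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noMaximiser}]
Such a body would satisfy $F_B(\phi_1)\leq F_{K_*}(\phi_1)$, and so it would be a ball
by Theorem \ref{largeTheorem}. This is impossible by Theorem \ref{failureTheorem}.
\end{proof}

\end{document}
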